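\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Rank differences for overpartitions to every modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovejoy and Osburn expressed the rank differences for overpartitions modulo $3$ and $5$ in terms of Lambert series and single infinite products. We give explicit formulas for every modulus $\ell$, with a finite sum of products, and show that one product never suffices for odd $\ell\geq7$. In general $O(\ell^3)$ products suffice and $\gg\sqrt\ell/(\log\ell)^2$ are necessary. The lower bound persists if the coefficients may be modular forms of weight up to $\sqrt\ell$, and it is then sharp apart from the logarithm.
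\end{abstract}
\maketitle

\section{Introduction}
Dyson \cite{Dy} defined the rank of a partition as its largest part less its number of parts, in order to explain Ramanujan's congruences modulo $5$ and $7$. Atkin and Swinnerton-Dyer \cite{ASD} confirmed his conjectures by evaluating all rank differences for these moduli in terms of infinite products and Lambert series.

The same statistic applies to overpartitions, that is, to partitions in which one copy of each part size may be overlined. Let $\overline p(n)$ count the overpartitions of $n$, and let $\overline N(s,\ell,n)$ count those of rank $s$ modulo $\ell$. The empty overpartition has rank $0$. Put
\begin{equation}
R_{st}(d)=\sum_{n\geq0}\bigl(\overline N(s,\ell,\ell n+d)-\overline N(t,\ell,\ell n+d)\bigr)q^n .
\end{equation}
Throughout, $\ell\geq3$ and $0\leq d<\ell$. By the symmetry of the rank we may assume $0\leq s<t\leq\ell/2$.

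Lovejoy and Osburn \cite{LO} determined these series for $\ell=3$ and $5$, and each of their formulas contains at most one product. Jennings-Shaffer \cite{JS} treated $\ell=7$, using seven to eleven products for each $d$. Dissections for the moduli $4$, $6$, $8$ and $10$ appear in \cite{CGS,JZZ}. For general moduli, modularity was studied in \cite{BL1,De} and asymptotics in \cite{Ci}. The closest general formulas are those of Lovejoy and Osburn \cite{LO2}, extended in \cite{AOS}. They express the undissected series through Appell--Lerch series and theta quotients, but the quotients must still be dissected for each modulus separately.

We give $R_{st}(d)$ in closed form for all $\ell$, and then ask how short such a formula can be. In the usual $q$-series notation, let
$$
J_k=(q^k;q^k)_\infty,\quad j(x;q)=(x,q/x,q;q)_\infty,\quad j(x)=j(x;q^\ell),\quad \phi(q)=J_1^2/J_2 .
$$
Let $h=\lfloor(\ell-1)/2\rfloor$. For $n\in\Z$ set
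\begin{equation}\label{G}
G(n)=\sum q^{(r_1+2r_2+\dots+hr_h-n)/\ell}\prod_{k=1}^h\frac{2J_\ell^3\,j(-q^{k+r_k})}{j(q^k)\,j(-q^{r_k})},
\end{equation}
summed over the $0\leq r_1,\dots,r_h<\ell$ for which the exponent of $q$ is an integer. Put
$$
P(n)=\frac1{\phi(q)^\ell}\times\begin{cases}G(n),&\ell\text{ odd},\\ j(-q^2;q^4)G(n)+j(-1;q^4)G(n-\ell/2),&\ell\text{ even}.\end{cases}
$$
Let $\mathcal B=\{2,4,\dots,\ell-1\}$ for odd $\ell$ and $\mathcal B=\{1,2,\dots,h\}$ for even $\ell$. For $b\in\mathcal B$ write $\alpha=q^{\lceil b/2\rceil}$ and $\beta=(-1)^{\ell+1}q^{\lfloor b/2\rfloor}$, and define
\begin{gather*}
U(b,r)=\frac{J_\ell^3\,j(-q^r)j(\alpha q^r)j(\beta q^r)}{(-q)^r\,j(-1)j(\alpha)j(\beta)j(q^r)}\qquad(0<r<\ell),\\
U(b,0)=E(\alpha)+E(\beta),\qquad
E(x)=\frac{J_\ell^3\,j(x^2)}{2\ell\,j(x)^2}\sum_{r=0}^{\ell-1}\frac{j(-xq^r)^2}{j(-q^r)j(-x^2q^r)} .
\end{gather*}
Let $\chi$ have period $\ell$, with $\chi(0)=0$. For $0<n<\ell$ let $\chi(n)=(-1)^n$ if $\ell$ is odd and $\chi(n)=(-1)^n(1-2n/\ell)$ if $\ell$ is even. Finally, put
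\begin{gather}
c(b)=\chi(s-b)-\chi(s+b)-\chi(t-b)+\chi(t+b),\notag\\
M_{st}(d)=2\sum_{b\in\mathcal B}c(b)\sum_{r=0}^{\ell-1}U(b,r)P(d-r^2-br).\label{M}
\end{gather}

\begin{thm}\label{odd}
For odd $\ell$ we have
$$
R_{st}(d)=M_{st}(d)-2\sum_{\substack{1\leq m\leq h\\ \ell\mid m^2+d}}(-1)^mc(2m)\frac{q^{m-(m^2+d)/\ell}}{\phi(q^\ell)}\sum_{n\in\Z}\frac{(-1)^nq^{\ell n(n+1)}}{1-q^{\ell n+m}} .
$$
\end{thm}

\begin{thm}\label{even}
For even $\ell$ we have
\begin{align*}
R_{st}(d)=M_{st}(d)&+\frac{(-1)^s-(-1)^t}{\ell}\sum_{n\geq0}\overline\alpha(\ell n+d)q^n\\
&+2\sum_{b,i}\frac{(-1)^mc(b)q^{-(m^2+d)/\ell}}{\sum_{n\in\Z}q^{\ell n(n+i)}}\sum_{n\in\Z}\frac{q^{\ell n(n+i)}}{1-q^{2\ell n-b}} .
\end{align*}
Here $m=(b+i\ell)/2$, and the sum is over even $b\in\mathcal B$ and $i\in\{0,1\}$ with $\ell\mid m^2+d$.
\end{thm}

The numbers $\overline\alpha(n)=\overline N(0,2,n)-\overline N(1,2,n)$ were evaluated by Bringmann and Lovejoy \cite[Theorem 1.1]{BL2}:
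\begin{equation}\label{class}
(-1)^{n+1}\overline\alpha(n)=16H(n)+r_3(n)/3,
\end{equation}
where $H$ is the Hurwitz class number and $r_3$ counts representations as a sum of three squares. By passing to a common multiple and adding, the two theorems also cover progressions whose modulus differs from that of the rank.

By a \emph{product} we mean a function
\begin{equation}\label{product}
Cq^e\prod_{n\geq1}(1-q^n)^{a(n)},
\end{equation}
where $C\in\C^\times$, $e\in\Q$, and $a:\Z\to\Z$ is even and periodic. Neither the period nor the size of $a$ is restricted. Thus $M_{st}(d)$ is a finite sum of products. For $\ell=3$ and $5$ the Lambert series in Theorem \ref{odd} are exactly those of \cite{LO}, so in the cases listed there $M_{st}(d)$ collapses to at most one product. No other odd modulus behaves in this way.

\begin{thm}\label{single}
If $\ell\geq7$ is odd, then $M_{st}(d)$ is neither zero nor a product. If $\ell\geq10$ is even, then $R_{st}(d)$ is neither zero nor a product.
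\end{thm}

The second threshold is also best possible, since for $\ell=8$ we shall see that
\begin{equation}\label{eight}
R_{13}(6)=16q\,J_2^2J_8^2\,j(q;q^8)^2/J_1^5 .
\end{equation}

For $\nu\geq0$, let $K_\nu$ be the least $K$ such that $M_{st}(d)=g_1\Pi_1+\dots+g_K\Pi_K$, where the $\Pi_i$ are products and the $g_i$ are holomorphic modular forms of even weight at most $\nu$ on arbitrary congruence subgroups. In particular, $K_0$ is the least number of products with sum $M_{st}(d)$.

\begin{thm}\label{length}
For all sufficiently large $\ell$ and all $s,t,d$, we have
$$
\frac{\sqrt\ell}{(\log\ell)^2}\ll K_0\ll\ell^3 .
$$
More generally,
$$
K_\nu\gg\frac{\ell}{(\nu+\sqrt\ell)(\log\ell)^2}\quad(\nu\geq0),\qquad K_\nu\ll\frac\ell\nu\quad(8\leq\nu\leq\ell).
$$
The implied constants are absolute.
\end{thm}

This determines $K_\nu$ up to a factor $(\log\ell)^2$ for $\sqrt\ell\leq\nu\leq\ell$. We have not determined the true order of $K_0$.

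Theorems \ref{odd} and \ref{even} start from the splitting of Lambert series used in \cite{ASD,LO}. We combine it with a dissection of $1/\phi$, so that nothing has to be guessed. Theorem \ref{single} comes from arithmetic restrictions on the behaviour of a product as $q\to1$. For the lower bound in Theorem \ref{length} we count independent modular multiples of derivatives. This idea is adapted from the shifted derivatives used for polynomials by Kayal, Koiran, Pecatte and Saha \cite{KKPS}.

Section 2 contains generating functions and facts about products, Section 3 some product identities, and Section 4 two lemmas on Lambert series. The theorems are proved in Sections 5--7.

\section{Preliminaries}
We write $\mathbf e(x)=e^{2\pi ix}$ and $q=y^\ell=\mathbf e(\tau)$. By \cite{Lo}, the generating function for overpartitions, with $z$ marking the rank, is
$$
\mathcal O(z;y)=\frac1{\phi(y)}\sum_{n\in\Z}\frac{(1-z)(1-z^{-1})(-1)^ny^{n^2+n}}{(1-zy^n)(1-z^{-1}y^n)} .
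$$
Pairing $n$ with $-n$ shows that, for $z\neq\pm1$,
\begin{equation}\label{F}
\mathcal O(z;y)=\frac{1-z}{1+z}F(z;y),\qquad F(z;y)=\frac1{\phi(y)}\sum_{n\in\Z}(-1)^ny^{n^2}\frac{1+zy^n}{1-zy^n}.
\end{equation}
The series to be dissected is
\begin{equation}\label{R}
\mathcal R(y)=\sum_{d=0}^{\ell-1}y^dR_{st}(d)=\frac1\ell\sum_{z^\ell=1}(z^{-s}-z^{-t})\mathcal O(z;y).
\end{equation}
Put
$$
S(b)=\frac12-\frac b\ell+\sum_{n\neq0}\frac{(-1)^ny^{n^2+bn}}{1-q^n}.
$$
Replacing $n$ by $-n$ gives $S(\ell-b)=-S(b)$.

\begin{lem}\label{reduce}
We have
$$
\mathcal R(y)=\frac2{\phi(y)}\sum_{b\in\mathcal B}c(b)S(b)+\frac{(-1)^s-(-1)^t}{\ell}\sum_{n\geq0}\overline\alpha(n)y^n,
$$
where the last term is omitted if $\ell$ is odd.
\end{lem}

\begin{proof}
Let $z^\ell=1$ and $z\neq\pm1$. For $n\neq0$,
$$
\frac{1+zy^n}{1-zy^n}=\frac{1+q^n}{1-q^n}+2\sum_{b=1}^{\ell-1}\frac{z^by^{bn}}{1-q^n},\qquad\text{while}\qquad\frac{1+z}{1-z}=\sum_{b=1}^{\ell-1}\Bigl(1-\frac{2b}\ell\Bigr)z^b.
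$$
Since $(1+q^n)/(1-q^n)$ is odd in $n$, we get $\phi(y)F(z;y)=2\sum_{b=1}^{\ell-1}S(b)z^b$. Next, $\sum_{n=0}^{\ell-1}\chi(n)z^n$ equals $(1-z)/(1+z)$ for these $z$, and vanishes at the remaining $\ell$th roots of unity. Hence
$$
\frac1\ell\sum_{z\neq\pm1}z^{-s}\mathcal O(z;y)=\frac2{\phi(y)}\sum_{b=1}^{\ell-1}\chi(s-b)S(b).
$$
Pair $b$ with $\ell-b$ and insert this in \eqref{R}. The last term comes from $z=-1$.
\end{proof}

Suppose that $a$ in \eqref{product} has period $N$. Let $\hat a(x)$ be the mean value of $a(n)\mathbf e(nx)$, and let $B_2(x)=x^2-x+\frac16$. We call the product \emph{normalized} if
\begin{equation}\label{norm}
e=\frac N4\sum_{r=0}^{N-1}a(r)B_2(r/N).
\end{equation}
We recall the standard properties of generalized eta quotients \cite[Chapter VIII]{Sch}, \cite{Ya}. A normalized product $\Pi$ is a weakly holomorphic modular form of weight $a(0)/2$ on a congruence subgroup, with no zeros in the upper half-plane, and some power of it is modular on $\Gamma_1(N)$. With $q=e^{-T}$ and $w=e^{-4\pi^2/T}$, the inversion formula reads
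\begin{gather}
\Pi=C\Bigl(\frac{2\pi}{NT}\Bigr)^{a(0)/2}\prod_{r=1}^{N-1}\Bigl(2\sin\frac{\pi r}N\Bigr)^{a(r)/2}\cdot w^{\hat a(0)/24}\,\Sigma_a(w),\label{inv}\\
\Sigma_a(w)=\exp\Bigl(-\sum_{x>0}\frac{\hat a(x)}x\frac{w^x}{1-w^x}\Bigr).\notag
\end{gather}
If $x\in\Q$, $q=\mathbf e(x)e^{-T}$ and $T\to0^+$, then
\begin{equation}\label{growth}
T\log|\Pi|\longrightarrow-\pi^2\cdot\bigl(\text{mean value of }a(n)B_2(\{nx\})\bigr).
\end{equation}

\begin{lem}\label{facts}
\textup{(a)} Let $a\neq0$, and let $N_0$ be the largest denominator in the support of $\hat a$. Then $\hat a(1/N_0)\neq0$ and $\Sigma_a=1-N_0\hat a(1/N_0)w^{1/N_0}+\cdots$.

\textup{(b)} If $\Sigma_a$ is a power series in $w^{1/N_1}$, then $a$ has period $N_1$.

\textup{(c)} Suppose $\sum_iq^{c_i}f_i=0$, where $f_i$ is a weakly holomorphic form of weight $k_i$ and the pairs $(c_i,k_i)$ are distinct. Then every $f_i$ is zero.
\end{lem}

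\begin{proof}
The values of $\hat a$ at the reduced fractions with a given denominator are Galois conjugates, which gives (a). For (b), the least $x>0$ outside $N_1^{-1}\Z$ with $\hat a(x)\neq0$ would occur as an exponent in $\log\Sigma_a$. For (c), write $f_i$ as $T^{-k_i}$ times a series in powers of $w$. The lowest power that occurs would make a nontrivial combination of the functions $T^{-k_i}e^{-c_iT}$ exponentially small as $T\to0$, which is impossible.
\end{proof}

\section{Infinite product identities}
We use Kronecker's identity
\begin{equation}\label{kron}
\sum_{n\in\Z}\frac{x^n}{1-zq^n}=\frac{J_1^3\,j(xz;q)}{j(x;q)j(z;q)}\qquad(|q|<|x|<1),
\end{equation}
together with $j(q^\ell x)=-x^{-1}j(x)$ and $j(x)\sim(1-x)J_\ell^3$ as $x\to1$.

\begin{lem}\label{pbar}
For $n\in\Z$ we have $P(n)=\sum_{m\in\Z}\overline p(\ell m+n)q^m$ and
\begin{equation}\label{Gavg}
G(n)=\frac{\phi(q)^{2h}}\ell\sum_{y^\ell=q}y^{-n}\prod_{k=1}^h\frac{j(-y^k;q)}{j(y^k;q)} .
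\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{kron} before and after splitting $m$ into classes modulo $\ell$:
$$
\phi(q)^2\frac{j(-y^k;q)}{j(y^k;q)}=2\sum_{m\in\Z}\frac{y^{km}}{1+q^m}=\sum_{r=0}^{\ell-1}y^{kr}\frac{2J_\ell^3\,j(-q^{k+r})}{j(q^k)j(-q^r)} .
$$
Multiplying over $k$ proves \eqref{Gavg}. Now sort the factors of $\sum\overline p(n)y^n=1/\phi(y)$ by their exponents modulo $\ell$. The result is the product in \eqref{Gavg} times $1/\phi(q)$ if $\ell$ is odd, and times
$$
\frac1{\phi(y^{\ell/2})}=\frac{\phi(-y^{\ell/2})}{\phi(q)^2}=\frac{j(-q^2;q^4)+y^{\ell/2}j(-1;q^4)}{\phi(q)^2}
$$
if $\ell$ is even. This gives the formula for $P(n)$.
\end{proof}

The sum \eqref{G} has $\ell^{h-1}$ terms. If roots of unity are allowed in the arguments of $j$, the next identity turns \eqref{M} into an explicit sum of only $O(\ell^6)$ theta quotients, each a Laurent series in $q$.

\begin{lem}\label{short}
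Let $N=1^2+\dots+h^2$ and $z=-q^{-n-\ell\binom{h+1}3}$. Let $V$ be the holomorphic function on $\C^\times$ given by $V(x)=\prod_{k=1}^hj(-x^k;q)j(x^{k\ell})/j(x^k;q)$. Then
$$
G(n)=-\frac{\phi(q)^{2h}J_\ell^3\,j(q^N;q^{\ell N})}{\ell NJ_{\ell N}^3\,j(z)\prod_{k=1}^hj(q^k)}\sum_{\omega^{\ell N}=1}\omega^{-n}V(\omega)\frac{j(z\omega^\ell/q)}{j(\omega^\ell/q)} .
$$
\end{lem}

\begin{proof}
Since $V(qx)=q^{-\ell\binom{h+1}3}x^{-\ell N}V(x)$, the differential
$$
\frac{x^{-n}V(x)\,j(zx^\ell/q)}{j(x^\ell/q)\,j(x^{\ell N};q^{\ell N})}\,\frac{dx}x
$$
is invariant under $x\mapsto qx$. Its poles on $\C^\times/q^\Z$ are simple and lie at $x^\ell=q$ or $x^{\ell N}=1$. The residues sum to zero, and by \eqref{Gavg} this is the assertion.
\end{proof}

Let $Z(x)=\frac12-xj'(x)/j(x)$. Then $Z(1/x)=-Z(x)$, $Z(q^\ell x)=Z(x)+1$ and $Z(-1)=0$.

\begin{lem}\label{eis}
If $x=\pm q^a\neq1$ with $a\in\Z$ and $0\leq2a<\ell$, then $E(x)=Z(x)-a/\ell$.
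\end{lem}

\begin{proof}
Both sides vanish for $x=-1$. Otherwise we have
$$
2Z(x)+Z(u)-Z(x^2u)=\frac{J_\ell^3\,j(x^2)j(xu)^2}{j(x)^2j(u)j(x^2u)} .
$$
Indeed, both sides are elliptic in $u$ with simple poles at $1$ and $x^{-2}$ only, they have the same residue at $1$, and they vanish at $1/x$. Sum over $u=-q^r$ with $0\leq r<\ell$. The left side becomes $2\ell Z(x)-2a$.
\end{proof}

\section{Two lemmas}
The first lemma takes the place of \cite[Lemmas 4.1 and 4.2]{LO}. Let $Q=q^\ell$, let $\alpha,\beta$ be as in the introduction, and put
$$
A(u)=\sum_{n\in\Z}\frac{Q^{n^2}(-\alpha\beta u^2)^n}{1-uQ^n},\qquad\Theta_i(u)=u^i\sum_{n\in\Z}Q^{n^2+in}(-\alpha\beta u^2)^n\quad(i=0,1).
$$

\begin{lem}\label{lambert}
There are $\lambda_0,\lambda_1$, independent of $u$, such that
\begin{equation}\label{A}
A(u)=\frac{J_\ell^3\,j(-u)j(\alpha u)j(\beta u)}{u\,j(-1)j(\alpha)j(\beta)j(u)}+\lambda_0\Theta_0(u)+\lambda_1\Theta_1(u)
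\end{equation}
and
\begin{equation}\label{A1}
\sum_{n\neq0}\frac{Q^{n^2}(-\alpha\beta)^n}{1-Q^n}=Z(\alpha)+Z(\beta)-\frac12+\lambda_0\Theta_0(1)+\lambda_1\Theta_1(1).
\end{equation}
\end{lem}

\begin{proof}
Both $A$ and the quotient in \eqref{A} satisfy $g(Qu)=-g(u)/(Q\alpha\beta u^2)$. Both have poles only on $Q^\Z$, with principal part $1/(1-u)$ at $u=1$. Their difference is therefore a Laurent series satisfying the same equation. Such a series is determined by two consecutive coefficients, so it is a combination of $\Theta_0$ and $\Theta_1$. Comparing constant terms at $u=1$ gives \eqref{A1}, since $j(u)/(1-u)$ has derivative zero there.
\end{proof}

The second lemma is a weak form of the transformation laws in \cite{BL1,Ci}. We include a direct proof.

\begin{lem}\label{asym}
Let $z=\mathbf e(x)\neq1$ with $x\in\Q$, and let $\xi$ be a primitive $k$th root of unity. Put $y=\xi e^{-T}$ and $w=e^{-4\pi^2/(k^2T)}$, and let $\mu$ be the distance from $kx$ to $\Z$. As $T\to0^+$ we have $F(z;y)=O(T^{-1}w^{-1/16})$. If $k$ is even or $\mu\geq\frac14$, then $F(z;y)=O(T^{-1})$. If $k$ is odd and $0<\mu<\frac14$, then
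$$
F(z;y)=2i\omega\sqrt{\frac\pi{kT}}\;\frac{w^{-(1/4-\mu)^2}}{1-\omega'w^\mu}+O(T^{-1}),
$$
where $\omega,\omega'$ are constants of modulus $1$. Both equal $1$ if $k=1$ and $x=\mu$.
\end{lem}

\begin{proof}
By the transformation law of $\eta$, we have $|\phi(y)|\asymp T^{-1/2}$ for even $k$, while for odd $k$
$$
\phi(y)=2\omega''\sqrt{\pi/(kT)}\,w^{1/16}\bigl(1+O(w^{1/2})\bigr).
$$
Here $|\omega''|=1$, and $\omega''=1$ if $k=1$. The sum in \eqref{F} is trivially $O(T^{-3/2})$. This gives the first bound and settles even $k$.

Let $k$ be odd and $\mu>0$. The terms of the sum with $n\equiv r\pmod k$ are the residues at the real poles of
$$
\frac{(-1)^r\xi^{r^2}\pi e^{-Tu^2}}{k\sin(\pi(u-r)/k)}\cdot\frac{1+z\xi^re^{-Tu}}{1-z\xi^re^{-Tu}} .
$$
Integrate along the lines $|\im u|=\pi/(2kT)-1$. For small $T$ the last factor is $O(1/T)$ there, so the integrals are $O(T^{-3/2}w^{1/16})$. The other poles are at $u=2\pi ix'/T$ with $\mathbf e(x')=z\xi^r$. As $r$ varies modulo $k$, the numbers $kx'$ run once through $kx+\Z$. If $\mu\geq\frac14$, no such pole lies between the lines. If $\mu<\frac14$ there is exactly one, with $kx'=\pm\mu$, and minus its residue is
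$$
\frac{4\pi i}{kT}\cdot\frac{w^{\mu/2-\mu^2}}{1-\omega'w^\mu}
$$
times a constant of modulus $1$. This constant and $\omega'$ are $1$ when $k=1$ and $x=\mu$. Now divide by $\phi(y)$.
\end{proof}

\section{Proofs of Theorems \ref{odd} and \ref{even}}
Let $b\in\mathcal B$, so that $-\alpha\beta=(-1)^\ell q^b$. For $0<r<\ell$, the terms of $S(b)$ with $n\equiv r\pmod\ell$ sum to $(-1)^ry^{r^2+br}A(q^r)$. The terms with $\ell\mid n$ form the left side of \eqref{A1}. Lemmas \ref{lambert} and \ref{eis} give
\begin{equation}\label{split}
S(b)=\sum_{r=0}^{\ell-1}y^{r^2+br}U(b,r)+\sum_{i=0}^1\lambda_i\sum_{n\in\Z}(-1)^ny^{n^2+(b+i\ell)n}.
\end{equation}
The inner sum is $0$ if $b+i\ell$ is odd, and is $(-1)^my^{-m^2}\phi(y)$ if $b+i\ell=2m$.

If $\ell$ is odd and $b=2m$, only $\lambda_0$ is needed. At $u=q^{-m}$, both $\Theta_1$ and the quotient in \eqref{A} vanish. Replacing $n$ by $-n$ in $A$, we find
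$$
\lambda_0=\frac{A(q^{-m})}{\phi(Q)}=-\frac{q^m}{\phi(Q)}\sum_{n\in\Z}\frac{(-1)^nQ^{n^2+n}}{1-q^mQ^n}.
$$
If $\ell$ is even, only even $b$ contribute Lambert series. The quotient in \eqref{A} then vanishes at both points $u=\pm q^{-b/2}$. Adding and subtracting the two equations gives
$$
\lambda_i\sum_{n\in\Z}Q^{n^2+in}=\sum_{n\in\Z}\frac{Q^{n^2+in}}{1-q^{-b}Q^{2n}} .
$$
Insert \eqref{split} in Lemma \ref{reduce}, and use Lemma \ref{pbar} to extract the exponents of $y$ congruent to $d$ modulo $\ell$. Both theorems follow. \qed

\medskip
We record two consequences. From now on $f=q^{d/\ell}M_{st}(d)$. The products $q^{\ell/8}J_\ell^3$ and $q^{(a-\ell/2)^2/(2\ell)}j(\pm q^a)$ are normalized. Hence so are $q^{kr_k/\ell}$ times the $k$th factor in \eqref{G}, and the nonzero terms of $q^{(r^2+br)/\ell}U(b,r)$. It follows that \eqref{M} expresses $f$ as a sum of normalized products of weight $\frac12$ and period $4\ell$. We call these the \emph{terms} of $f$. In particular, $f$ is a weakly holomorphic modular form.

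Next put
$$
v=\frac{(\ell-4)^2}{16\ell},\qquad\kappa_n=2\tan\frac{\pi n}\ell\,\sin\frac{\pi n(t+s)}\ell\,\sin\frac{\pi n(t-s)}\ell .
$$
Note that $\kappa_n\neq0$ when $\gcd(n,\ell)=1$. Let $\theta=\ell/(16p^2)$, where $p$ is the least odd prime factor of $\ell$, and let $\theta=0$ if there is none.

\begin{prop}\label{cusp}
Let $q=\xi e^{-T}$, where $\xi$ has order $k$, and let $w=e^{-4\pi^2/(k^2T)}$. If $\gcd(k,2\ell)=1$ and $k\bar k\equiv1\pmod\ell$, then as $T\to0^+$ both $q^{d/\ell}R_{st}(d)$ and $f$ equal
$$
\frac{4\sqrt\pi}{\ell^{3/2}\sqrt{kT}}\sum_{0<b<\ell/4}\omega_b\,\kappa_{b\bar k}\,\frac{w^{-(\ell-4b)^2/(16\ell)}}{1-\omega_b'w^b}+O(T^{-2}w^{-\theta}).
$$
Here $|\omega_b|=|\omega_b'|=1$, and $\omega_b=\omega_b'=1$ at the cusp $\tau=0$. If $k$ is even, then $R_{st}(d)=O(T^{-2})$, and for odd $\ell$ the same holds for $f$.
\end{prop}

\begin{proof}
Use \eqref{F}, \eqref{R} and
\begin{equation}\label{avg}
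q^{d/\ell}R_{st}(d)=\frac1\ell\sum_{n=0}^{\ell-1}\mathbf e(-nd/\ell)\,\mathcal R\bigl(\mathbf e((\tau+n)/\ell)\bigr).
\end{equation}
The $\ell$th roots of $\xi$ have orders $kg$ with $g\mid\ell$. If $\gcd(k,2\ell)=1$, exactly one has order $k$. For that root, Lemma \ref{asym} with $z=\mathbf e(\pm b\bar k/\ell)$ gives the main term. The other roots go into the error. So does $z=-1$, because $\overline\alpha(n)=O(n)$. If $k$ is even, all the roots have even order.

It remains to bound the Lambert series in Theorems \ref{odd} and \ref{even}, whose sums over $n$ are $O(T^{-3/2})$. For odd $\ell$, the factor $1/\phi(q^\ell)$ is $O(w^{-1/(16\ell)})$ if $\gcd(k,2\ell)=1$, and is bounded if $k$ is even. For even $\ell$ and $\gcd(k,\ell)=1$, the theta series in the denominators have size $\asymp T^{-1/2}$, since Gauss sums of odd modulus do not vanish.
\end{proof}

\section{Proof of Theorem \ref{single}}
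Let $\Pi$ denote $f$ if $\ell$ is odd and $q^{d/\ell}R_{st}(d)$ if $\ell$ is even. It has integer coefficients. We have $v>\theta$, so $\Pi\neq0$ by Proposition \ref{cusp}. Suppose that $\Pi$ is the product \eqref{product}, so that $C\in\Z$. Comparing \eqref{inv} with the case $k=1$ of the proposition shows that $\Pi$ is normalized and
\begin{equation}\label{match}
a(0)=1,\qquad\hat a(0)=-24v,\qquad C\sqrt{\frac2N}\prod_{r=1}^{N-1}\Bigl(2\sin\frac{\pi r}N\Bigr)^{a(r)/2}=\frac{4\kappa_1}{\ell^{3/2}} .
\end{equation}
We write $\ord_p$ for a $p$-adic valuation of $\overline\Q$ with $\ord_pp=1$.

\subsection*{Odd $\ell\geq11$}
Here $\kappa_2\neq0$ and $(\ell-8)^2/(16\ell)>\theta$. The first positive exponent in $\Sigma_a$ is therefore $(\ell-6)/(2\ell)$. By Lemma \ref{facts}(a), $\ell-6$ divides $2\ell$, and hence divides $12$. This is impossible.

\subsection*{The moduli $7$ and $9$}
For odd $\ell$, each term of $f$ has period $2\ell$ and mean exponent $-3\ell/2$. Indeed, the mean exponent is $3/\ell$ for $J_\ell^3$ and $j(q^r)$, is $0$ for $j(-q^r)$, and is $\frac32$ for $\phi$. By \eqref{inv} and Lemma \ref{facts}(b), we may take $N=2\ell$.

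Let $\ell=7$. Let $A_0$ and $A_1$ be the sums of $a(r)$ over the even and the odd classes modulo $14$. By \eqref{match}, $A_0+A_1=-27$. Since $\ord_7\kappa_1=\frac12$, the last equation there gives $A_0=-5-12\ord_7C$. As $q\to-1$, the function $f$ grows at most polynomially, so \eqref{growth} gives $2A_0\geq A_1$. Hence $\ord_7C=0$ and $A_1=-22$. Now \eqref{norm} and the evenness of $a$ yield
$$
56e=-882-\sum_{r=1}^{13}a(r)\,r(14-r)\equiv-882-A_1\equiv4\pmod8 .
$$
This contradicts $e\in d/7+\Z$.

Let $\ell=9$. The cube roots of unity contribute $\frac\varepsilon3\mathcal O(\mathbf e(\frac13);y)$ to \eqref{R}, where $\varepsilon=0$ if $3\mid(t+s)(t-s)$ and $\varepsilon=\pm1$ otherwise. By \cite[Theorem 1.1]{LO}, the first two components of the $3$-dissection of $\mathcal O(\mathbf e(\frac13);y)$ are $J_2J_3^4/(J_1^2J_6^2)$ and $2J_3J_6/J_1$. At $q=e^{-T}$, both are asymptotic to $\frac23\sqrt{\pi/T}\,w^{-1/48}$. The third is asymptotic to $-2$ times this, since the whole series grows polynomially as $y\to1$ by Lemma \ref{asym}. The same lemma shows that for $z$ of order $9$, the function $F(z;y)$ grows polynomially as $y$ tends to a primitive cube root of unity. So \eqref{avg} gives
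$$
f=\frac1{27}\sqrt{\frac\pi T}\Bigl(4\kappa_1w^{-25/144}+\bigl(2\sqrt3\,\varepsilon'+o(1)\bigr)w^{-9/144}\Bigr),\qquad\varepsilon'\in\{\varepsilon,-2\varepsilon\}.
$$
Thus $\hat a(1/18)=0$ and $18\hat a(1/9)\kappa_1=-\sqrt3\,\varepsilon'$. Modulo the prime above $3$,
$$
18\hat a(1/9)=\sum_{r=0}^{17}a(r)\mathbf e(r/9)\equiv18\hat a(0)=-75\equiv0 .
$$
Since $\ord_3\kappa_1\geq\frac12$, this forces $\varepsilon=0$. Then $\hat a(1/9)=0$, so $a$ has period $6$, and \eqref{match} gives $\kappa_1^2\in\Q$. But $\varepsilon=0$ implies $\ord_3\kappa_1\in\{\frac56,\frac76\}$, a contradiction.

\subsection*{Even $\ell\geq10$}
As $q\to1$, the form $\Pi-f$ of weight $\frac12$ grows at most polynomially, so it is $O(T^{-1/2})$. The Lambert terms in Theorem \ref{even} are $O(T^{-1})$. On the other hand, \eqref{class} and the theorems of Gauss and Siegel give $(-1)^{n+1}\overline\alpha(n)\gg n^{1/4}$ for $n\geq1$. So the class number series has size $\gg T^{-5/4}$ and must be absent. Hence $s\equiv t\pmod2$.

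If $\ell\geq12$, Proposition \ref{cusp} shows that all positive exponents in $\Sigma_a$ are at least $\frac14$. By Lemma \ref{facts}(a), $\Pi=Cq^eJ_1^{e_1}J_2^{e_2}J_3^{e_3}J_4^{e_4}$ with $e_i\in\Z$, and so $\kappa_1^2\in\Q$. Choose $n\in\{\ell/2-1,\ell/2-2\}$ prime to $\ell$. Then $\kappa_n^2$ is a conjugate of $\kappa_1^2$, and so equals it. But $t\pm s$ is even, whence
$$
|\kappa_n|\geq2\cot\frac{2\pi}\ell\,\sin^2\frac{2\pi}\ell=\sin\frac{4\pi}\ell>2\tan\frac\pi\ell\geq|\kappa_1| .
$$

If $\ell=10$, the exponents are at least $\frac15$. So $\Pi$ has the form above with an extra factor $(q,q^4;q^5)_\infty^{x_1}(q^2,q^3;q^5)_\infty^{x_2}$, where $x_1,x_2\in\Z$. Put $x=x_1+x_2$ and
$$
o_k=\frac{2x}5+\sum_{i=1}^4\frac{\gcd(i,k)^2}{i}\,e_i .
$$
By \eqref{growth} and Proposition \ref{cusp}, $o_1=o_3=-\frac{27}5$ and $o_2,o_4\geq0$. Thus $e_3=0$ and $x\equiv4\pmod5$. Moreover $4o_1+o_2+o_4=6+12x/5$, so $x\geq-11$. But $\ord_5\kappa_1=\frac14$, so \eqref{match} gives $x=-5-4\ord_5C$. With $x\equiv4\pmod5$ this forces $x\leq-21$, a contradiction. \qed

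\begin{proof}[Proof of \eqref{eight}]
For $\ell=8$ and $(s,t)=(1,3)$, Lemma \ref{reduce} gives $\mathcal R=2Y_2-2Y_1$, where
$$
Y_k(y)=\frac1{\phi(y)}\sum_{n\in\Z}\frac{(-1)^ny^{n^2+kn}}{1+y^{4n}} .
$$
The classical expansion $\sum_n(-1)^ny^{n^2+n}/(1-zy^{2n})=(y^2;y^2)_\infty^3/j(z;y^2)$ at $z=\pm i$ gives $2Y_1=\phi(y^2)\phi(y^4)/\phi(y)$. Next let
$$
m(x,q,z)=\frac1{j(z;q)}\sum_{n\in\Z}\frac{(-z)^nq^{\binom n2}}{1-q^{n-1}xz},
$$
so that $2iY_2=m(iy,y^2,y)-m(-iy,y^2,y)$. By \cite[Theorem 3.3]{HM},
$$
m(x,q,z)-m(x,q,-z)=\frac{-zJ_1^3\,j(-1;q)j(-xz^2;q)}{j(z;q)j(-z;q)j(xz;q)j(-xz;q)},
$$
which gives $Y_2(y)+Y_2(-y)=\phi(y^4)^3/\phi(y^2)^2$.

Write $\varphi(q)=\phi(-q)$ and $\psi(q)=J_2^2/J_1$. Then $\varphi(q)\phi(q)=\phi(q^2)^2$ and $\varphi(q)=\varphi(q^4)+2q\psi(q^8)$. With $x=y^2$, the even part of $\mathcal R$ is $\varphi(x)(\varphi(x)-\varphi(x^2))/\phi(x^2)$. Taking odd parts twice, we get
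$$
R_{13}(6)=8\psi(q^2)\psi(q^4)\bigl(\varphi(q)-\varphi(q^2)\bigr)/\phi(q)^2 .
$$
Finally, $\varphi(q)-\varphi(q^2)=2q\,j(q;q^8)^2/\psi(-q)$ by \cite[p.~51]{Be}.
\end{proof}

\section{Proof of Theorem \ref{length}}
We write $\mathcal M_k(\Gamma)$ for the space of holomorphic forms of weight $k$ on $\Gamma$.

\subsection*{The upper bounds}
After normalization, the factors in \eqref{G} are holomorphic at the cusps, because \eqref{kron} shows that their coefficients grow polynomially. Let $D$ be the normalization of
$$
\phi(q)^{\ell+i}\prod_{r=0}^{\ell-1}j(-q^r)^4\prod_{r=1}^{\ell-1}j(q^r)^4,
$$
where $0\leq i\leq3$ is chosen so that $Df$ has even weight. Then $D$ times any term of $f$ is a holomorphic form of weight $O(\ell)$.

Let $N=8\ell$. Sort the terms of $f$ into $24$ classes according to $\sum a(r)$ modulo $12$ and $\sum ra(r)$ modulo $2$, with sums over $0<r<N/2$. The quotient of two terms in one class is normalized, has $a(0)=a(N/2)=0$, and has $e\in\Z$. By \eqref{norm} it satisfies
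$$
12\mid\sum a(r),\qquad2\mid\sum ra(r),\qquad2N\mid\sum r^2a(r).
$$
These conditions make it a modular function on $\Gamma_1(N)$ \cite[Corollary 3]{Ya}. This group has index $O(\ell^2)$, so by the valence formula each class spans a space of dimension $O(\ell^3)$. Choosing a basis from each class gives $K_0\ll\ell^3$.

Next, $Df$ is modular on some $\Gamma=\Gamma(N')$ with $4\mid N'$. The products $F_1=J_1^{16}/J_2^8$ and $F_2=qJ_2^{16}/J_1^8$ lie in $\mathcal M_4(\Gamma_0(2))$ and have no common zero, even at a cusp. Since $H^1$ vanishes for the line bundles of weight at least $2$, the base-point-free pencil trick gives
$$
\mathcal M_{k+4}(\Gamma)=F_1\mathcal M_k(\Gamma)+F_2\mathcal M_k(\Gamma)\qquad(k\geq6).
$$
Hence $Df=\sum_{i=0}^ng_iF_1^iF_2^{n-i}$ with $n\ll\ell$ and $g_i$ of weight $6$ or $8$. Grouping the summands in runs of length $\lfloor\nu/4\rfloor-1$ gives $K_\nu\ll\ell/\nu$.

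\subsection*{The lower bound}
Let $f=g_1\Pi_1+\dots+g_K\Pi_K$, where $g_i$ has weight $\nu_i\leq\nu$. By Lemma \ref{facts}(c) we may discard summands and assume that each $\Pi_i$ is normalized and each $g_i\Pi_i$ has weight $\frac12$. Choose a congruence subgroup $\Gamma\subset\Gamma_0(2\ell)$, containing $-1$, on which the $g_i$ are modular and on which $f$ and the $\Pi_i$ are modular up to constants of modulus $1$. Let $I$ be its index. All implied constants below are absolute, and in particular independent of $\Gamma$.

Put $L=\log\ell$ and
$$
X=\ell^{1/4}L^{-7/8},\qquad\Lambda=\ell/X^2,\qquad m=\lfloor\sqrt{\ell L}\rfloor .
$$
Then $mL=o(\Lambda)$ and $m/X^2\sim L^{9/4}$. Let $\vartheta$ be the Serre derivative, which is $q\frac d{dq}-\frac k{12}E_2$ in weight $k$. Consider the following operators on weight $\frac12$:
\begin{equation}\label{op}
\mathcal L=\sum_{0\leq k<m}C_k\vartheta^k,\qquad C_k\in\mathcal M_{16m-2k}(\Gamma).
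\end{equation}
Since $\Pi_i$ has no zeros, $\vartheta\Pi_i/\Pi_i\in\mathcal M_2(\Gamma)$. Hence
\begin{equation}\label{dim}
\mathcal Lf\in\sum_{i=1}^K\Pi_i\,\mathcal M_{16m+\nu_i}(\Gamma),
\end{equation}
a space of dimension $\ll K(m+\nu)I$. We shall construct a large space of operators on which $\mathcal L\mapsto\mathcal Lf$ is injective.

Call $\gamma\in SL_2(\Z)$ \emph{admissible} if its lower left entry is prime to $2\ell$. There are $\varrho I$ admissible cosets $\Gamma\gamma$, where
$$
\varrho=\prod_{p\mid2\ell}\frac p{p+1}\gg\frac1{\log L}.
$$
For admissible $\gamma$, take the part of the Fourier expansion of $f|\gamma$ with exponents below $-v/2$, and divide it by the sum of the moduli of its coefficients. Call the result $p_\gamma(\tau)=\mathbf e(-v\tau)\Psi_\gamma(\tau)$. For large $\ell$ we have $v/2>\theta$, so Proposition \ref{cusp} gives these coefficients. They come from at most $\ell^2$ terms, in which $|\kappa_{b\bar k}|\ll\ell$, and the leading one has $|\kappa_{\bar k}|\gg\ell^{-3}$. Therefore
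\begin{equation}\label{Psi}
|\Psi_\gamma(\tau)|\leq1\quad(\im\tau>0),\qquad|\Psi_\gamma(i\infty)|\geq\ell^{-O(1)} .
\end{equation}

\emph{Step 1: choice of points.}
Let $\mathcal D=\{|\operatorname{Re}\tau|\leq\frac14,\ 2\leq\im\tau\leq3\}$. Let $\mathcal S\subset SL_2(\Z)$ contain one matrix for each coprime bottom row in $(X,2X]^2$, so that $|\mathcal S|\asymp X^2$. The sets $\sigma\mathcal D$ with $\sigma\in\mathcal S$ are disjoint modulo $\Z$ and lie at height $\asymp X^{-2}$.

The sum of $-\log|\Psi_\gamma|$ over the admissible cosets is nonnegative and has period $1$. By \eqref{Psi} and Jensen's formula, its mean on each horizontal line is $O(\varrho IL)$. Its integral over $\bigcup\sigma\mathcal D$ in the hyperbolic measure is thus $O(\varrho ILX^2)$. By Markov's inequality there is an absolute constant $c_1$ with the following property: for all $\tau$ in a subset of $\mathcal D$ of area $\gg1$, at least half of the $\varrho I|\mathcal S|$ pairs $(\Gamma\gamma,\sigma)$ satisfy
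\begin{equation}\label{good}
|\Psi_\gamma(\sigma\tau)|\geq\ell^{-c_1}.
\end{equation}
Choose $\tau_1,\dots,\tau_m$ in this subset at mutual distances $\gg m^{-1/2}$.

Let $\delta$ run through representatives of $\Gamma\backslash SL_2(\Z)$. Call a triple $(n,\delta,\sigma)$ \emph{good} if $\gamma=\delta\sigma^{-1}$ is admissible and \eqref{good} holds at $\tau_n$. There are $\gg m\varrho IX^2$ good triples.

\emph{Step 2: independence at one point.}
Fix $n$ and $\delta$. For good $(n,\delta,\sigma)$ put $\gamma=\delta\sigma^{-1}$ and
$$
\Phi_\sigma=p_\gamma|_{1/2}\sigma,\qquad\Lambda_\sigma=2\pi v\im\sigma\tau_n\asymp\Lambda .
$$
We claim that there are numbers $b_{\sigma,k}$ with $|b_{\sigma,k}|\leq e^{O(m)}$ such that, for good $\sigma$ and $\sigma'$,
\begin{equation}\label{dual}
\sum_{k<m}b_{\sigma,k}\,(\vartheta^k\Phi_{\sigma'})(\tau_n)=\begin{cases}e^{\Lambda_\sigma},&\sigma'=\sigma,\\0,&\sigma'\neq\sigma.\end{cases}
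\end{equation}

Use the coordinate $z=(\tau-\tau_n)/(\tau-\overline{\tau_n})$. Let $u_\sigma=c_\sigma\tau_n+d_\sigma$, where $(c_\sigma,d_\sigma)$ is the bottom row of $\sigma$, and let $\omega_\sigma=u_\sigma/\overline{u_\sigma}$. For $|z|\leq\frac12$,
\begin{equation}\label{poisson}
|\Phi_\sigma|\asymp X^{-1/2}\,|\Psi_\gamma(\sigma\tau)|\exp\Bigl(\Lambda_\sigma\frac{1-|z|^2}{|\omega_\sigma-z|^2}\Bigr).
\end{equation}
We work in the Hardy space of the circle $|z|=r$, where $r=c_2m/\Lambda=o(1)$ and $c_2$ is a small absolute constant. On this circle the exponential in \eqref{poisson} has maximum $\Omega_\sigma=\exp\bigl(\Lambda_\sigma\frac{1+r}{1-r}\bigr)$.

On the disc of radius $1/\Lambda$ about $(r-2/\Lambda)\omega_\sigma$, the exponential is $\gg\Omega_\sigma$. Apply the three circles theorem about this centre, with radii $1/\Lambda$, $\frac18$ and $\frac14$. By \eqref{Psi} and \eqref{good}, $|\Psi_\gamma(\sigma\tau)|\geq e^{-O(L^2)}$ somewhere on the disc. Cauchy's formula then gives
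\begin{equation}\label{diag}
\|\Phi_\sigma\|\geq e^{-O(L^2)}\Omega_\sigma .
\end{equation}

Now let $\sigma\neq\sigma'$. The numbers $u_\sigma$ and $u_{\sigma'}$ lie in the first quadrant, have modulus $\asymp X$, and differ by at least $1$. So either $|\omega_\sigma-\omega_{\sigma'}|\gg1/X$ or $|\Lambda_\sigma-\Lambda_{\sigma'}|\gg\Lambda/X$. In both cases
\begin{equation}\label{offdiag}
|\langle\Phi_\sigma,\Phi_{\sigma'}\rangle|\leq\Omega_\sigma\Omega_{\sigma'}\exp(-c_3r\Lambda/X^2)
\end{equation}
with an absolute $c_3>0$. In the first case this follows from \eqref{poisson} and the identity $|\omega-r\zeta|^2=(1-r)^2+r|\omega-\zeta|^2$ for $|\omega|=|\zeta|=1$. In the second case, Parseval's formula shows that for real $|x|\leq1$ the inner product is the mean over $|\zeta|=1$ of $\Phi_\sigma(re^x\zeta)\overline{\Phi_{\sigma'}(re^{-x}\zeta)}$. Its modulus is therefore at most
$$
\Omega_\sigma\Omega_{\sigma'}\exp\Bigl(\frac{2rx(\Lambda_\sigma-\Lambda_{\sigma'})}{(1-r)^2}+O(r\Lambda x^2)\Bigr),
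$$
and we take $x$ to be a small positive multiple of $(\Lambda_{\sigma'}-\Lambda_\sigma)/\Lambda$.

If $c_2$ is small enough, Cauchy's estimate on $|z|=2r$ shows that $\Phi_\sigma$ differs from its Taylor polynomial of degree $m-1$ by at most $e^{-m/2}\Omega_\sigma$ in norm. Since $r\Lambda/X^2\asymp L^{9/4}$, it follows from \eqref{diag} and \eqref{offdiag} that these polynomials, scaled to norm $1$, have a Gram matrix within $o(1)$ of the identity in operator norm. So there are linear functionals on polynomials of degree less than $m$, of norm at most $e^{O(L^2)}$, which take the values required in \eqref{dual}.

Finally, $\vartheta\eta=0$. Hence any $\Phi$ has the same Taylor polynomial of degree $m-1$ as
$$
\eta(\tau)\sum_{k<m}\frac{(\vartheta^k\Phi)(\tau_n)}{k!\,\eta(\tau_n)^{4k+1}}\Bigl(2\pi i\int_{\tau_n}^\tau\eta^4\Bigr)^k .
$$
This expresses the functionals in the form \eqref{dual}, with the stated bound.

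\emph{Step 3: interpolation.}
We claim that the values $(C_k|\delta)(\tau_n)$ in \eqref{op} can be prescribed arbitrarily, with $C_k$ depending linearly on them. Moreover, if these values have modulus at most $1$, then $|C_k|\gamma|\leq\ell^{O(m)}$ on the line $\im\tau=1/\ell$, for every $\gamma$.

Fix $n$. For even $k_0\geq4$ and a function $\lambda$ on $\Gamma\backslash SL_2(\Z)$, form the Poincar\'e series
$$
\sum_{\gamma\in PSL_2(\Z)}\lambda(\gamma)\Bigl(\frac{2i\im\tau_n}{\tau-\overline{\tau_n}}\Bigr)^{k_0}\Big|_{k_0}\gamma^{-1}\ \in\ \mathcal M_{k_0}(\Gamma).
$$
After multiplication by $(\im\tau/\im\tau_n)^{k_0/2}$, the term indexed by $\gamma$ has modulus $|\lambda(\gamma)|\cosh^{-k_0}\bigl(\frac12\operatorname{dist}(\tau,\gamma\tau_n)\bigr)$. The orbit of $\tau_n$ is uniformly separated in the hyperbolic metric, so these moduli sum to $O(\max|\lambda|)$. For a large absolute $k_0$, the value at $\tau_n$ of the series slashed by $\delta$ is within $\frac12\max|\lambda|$ of $\lambda(\delta)$. We can therefore solve for $\lambda$, with $\max|\lambda|\leq2$, to obtain the values prescribed at $\tau_n$.

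Multiply the resulting form by
$$
\prod_{n'\neq n}\Bigl(E_4^3-\frac{E_4^3}{\Delta}(\tau_{n'})\,\Delta\Bigr)
$$
and by a monomial in $E_4,E_6$ that brings the weight to $16m-2k$. Scale both factors to be $1$ at $\tau_n$. The function $E_4^3/\Delta$ is univalent near $\mathcal D$, and $E_4E_6$ has no zero there, so the scaling costs at most $\ell^{O(m)}$. Summing over $n$ proves the claim.

\emph{Step 4: conclusion.}
Given numbers $x_{n,\delta,\sigma}$ indexed by the good triples, use Steps 2 and 3 to construct $\mathcal L$ with
$$
(C_k|\delta)(\tau_n)=\sum_\sigma x_{n,\delta,\sigma}\,b_{\sigma,k}.
$$
Write $\mathcal L_\gamma=\sum_k(C_k|\gamma)\vartheta^k$. By \eqref{dual},
\begin{equation}\label{value}
(\mathcal L_\delta\Phi_\sigma)(\tau_n)=x_{n,\delta,\sigma}\,e^{\Lambda_\sigma}.
\end{equation}

Suppose that $\mathcal Lf=0$ and $\max|x_{n,\delta,\sigma}|=1$. Let $\gamma$ be admissible. Since $\mathcal L_\gamma(f|\gamma)=0$, the series $\mathcal L_\gamma p_\gamma$ has no exponent below $-v/2$. Thus $\mathbf e(v\tau/2)\mathcal L_\gamma p_\gamma$ is periodic and bounded at $i\infty$. On $\im\tau=1/\ell$ its modulus is at most $\ell^{O(m)}$. This follows from Step 3 and Cauchy's estimates, because $p_\gamma=O(1)$ and $|E_2|\leq\ell^{O(1)}$ within $1/(2\ell)$ of that line. By the maximum principle,
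$$
|(\mathcal L_\gamma p_\gamma)(\tau)|\leq\ell^{O(m)}e^{\pi v\im\tau}\qquad(\im\tau\geq1/\ell).
$$
Take a triple with $|x_{n,\delta,\sigma}|=1$, and put $\gamma=\delta\sigma^{-1}$ and $\tau=\sigma\tau_n$. Since $(\mathcal L_\gamma p_\gamma)|\sigma=\mathcal L_\delta\Phi_\sigma$, equation \eqref{value} gives $e^{\Lambda_\sigma}\leq\ell^{O(m)}e^{\Lambda_\sigma/2}$. This contradicts $mL=o(\Lambda)$.

So the linear map $(x_{n,\delta,\sigma})\mapsto\mathcal Lf$ is injective. By \eqref{dim} and Step 1,
$$
K(m+\nu)\gg m\varrho X^2\gg\frac{\ell}{L^{5/4}\log L}.
$$
Since $m+\nu\leq L^{1/2}(\nu+\sqrt\ell)$, the lower bound follows. \qed

\medskip
The only property of the $\Pi_i$ used here is that, up to a power of $q$, they are modular forms without zeros. The lower bound therefore also applies to theta quotients involving roots of unity, such as those of Lemma \ref{short}.

\end{document}
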